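\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CF}[1]{C_{\mathbb{F}}([0,T];C^{#1})}
\newcommand{\CFL}[1]{C_{\mathbb{F}}([0,T];\mathbb{L}^{2}(\Omega;C^{#1}))}
\newcommand{\LF}[2]{\mathbb{L}^{#1}_{\mathbb{F}}(0,T;C^{#2})}

\begin{document}

\begin{frontmatter}
\title{Backward stochastic Burgers PDEs and a short proof of the generalized Cole-Hopf transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Englezos, Frangos, Kartala and Yannacopoulos that positive solutions of a backward random heat equation, subject to an additional constraint, are transformed into solutions of a backward random Burgers equation. The original term-by-term verification is replaced by a product rule and the sum of two one-line identities. The constraint turns out to be the heat equation itself, written for the martingale integrand divided by the diffusion coefficient. The argument needs one spatial derivative less, and shows that the constraint is necessary as well as sufficient. The integrability of the transformed field is also discussed.
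\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Burgers equation
\[
U_t+U\,U_x=\frac12\,U_{xx}
\]
is among the simplest partial differential equations (PDEs) in which nonlinear transport competes with diffusion; here and below, subscripts indicate partial derivatives. It was put forward as a model of turbulence in \cite{Burgers}. Hopf \cite{Hopf} and Cole \cite{Cole} solved it by writing $U=-V_x/V$, where $V$ is a positive solution of the heat equation $V_t=\frac12V_{xx}$. The earlier history of this substitution, which goes back to Forsyth, is told in \cite{GH}.

The transformation remains useful in the presence of \emph{randomness}. For the randomly forced equation see for instance Bertini, Cancrini and Jona-Lasinio \cite{BCJ} or E et al.\ \cite{EKMS}. A different situation arises when a random \emph{final} state is prescribed. An adapted solution then comes with a second unknown, its martingale integrand, and one is led to backward stochastic PDEs (BSPDEs); see Ma and Yong \cite{MY} for the linear theory and Xiong et al.\ \cite{XXXY} for recent work on unbounded coefficients.

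The Burgers BSPDE with random coefficients was studied by Englezos, Frangos, Kartala and Yannacopoulos \cite{EFKY}. Their main result, Theorem 5.6, asserts that it is solved by the \emph{generalized} Cole-Hopf transformation
\begin{equation}\label{eqn:CH}
U\triangleq-\frac{V_x}{V}-\frac{\Psi^V}{\sigma V}\,.
\end{equation}
Here $\sigma$ is the diffusion coefficient, $V$ is a positive solution of a heat-type BSPDE, and its martingale integrand $\Psi^V$ is required to satisfy a further BSPDE, called the constraint. They discover (\ref{eqn:CH}) as a point transformation between two forward-backward systems, and then verify it by direct computation. It\^o's formula gives the drift of $U$ as a sum of twenty-five terms, and this is matched against expansions of $\Psi^U$, $\Psi^U_x$, $U_x$, $U_{xx}$, $UU_x$ and $U\Psi^U$. We know of no other proof.

The aim of this paper is to prove the theorem without any of these expansions. We clear the denominator in (\ref{eqn:CH}), so that it reads
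\[
UV+V_x+\frac{\Psi^V}{\sigma}=0,
\]
and apply the stochastic heat operator to each summand. The first two summands produce the Burgers equation, multiplied by $V$, and the third produces the constraint. Hence each of these equations holds exactly when the other does.

The ingredients have well-known sources. Our product rule is the \emph{carr\'e du champ} identity of diffusion theory, and its use on $UV$ is the computation behind Doob's $h$-transform (cf.\ \cite{BGL}). Our two operators are read off from the It\^o-Kunita-Wentzell formula as it is used in \cite[Proposition 5.1]{EFKY}, although we do not need that formula. A linear equation for $\sigma V_x+\Psi^V$ along the forward process appears, in a special case and for another purpose, in the proof of \cite[Proposition 6.2]{EFKY}. In the deterministic setting, Gesztesy and Holden \cite[Lemma 3.1]{GH} express the Cole-Hopf transformation as an identity between the Burgers and heat operators, and our identity (\ref{eqn:KEY}) is in the same spirit. What we add is the identification of the constraint as the heat equation for $\Psi^V/\sigma$, and the proof that results from it. No result of \cite{EFKY} is used.

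The paper is arranged in two further sections. Section \ref{sec:PRE} states the equations and proves the product rule. Section \ref{sec:VER} proves the theorem and ends with an example concerning the integrability of $U$.

\section{The Backward Random Burgers Equation: Model and Mathematical Preliminaries}\label{sec:PRE}

\subsection{The two equations and the constraints}

Let $W(\cdot)$ be a one-dimensional Brownian motion on $(\Omega,\mathcal{F},P)$, let $\mathbb{F}$ be its augmented filtration, and fix $T>0$. Processes and random fields on $[0,T]\times\R$ are real-valued and progressively measurable. We call $F$ an \emph{It\^o field} if, for every $x$,
\begin{equation}\label{eqn:ITO}
F(t,x)=F(0,x)+\int_0^tA^F(s,x)\,ds+\int_0^t\Psi^F(s,x)\,dW(s),\quad 0\le t\le T,
\end{equation}
where $\int_0^T(|A^F|+|\Psi^F|^2)(s,x)\,ds<\infty$ a.s.; the process $F(\cdot,x)$ is always taken continuous. The notation $A^F,\Psi^F$ is that of \cite{EFKY}, and applies also to processes, regarded as fields independent of $x$.

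\begin{assumption}\label{as:COEF}
The coefficient $\sigma(\cdot)$ is an It\^o process that a.s.\ has no zero in $[0,T]$. The random fields $m$, $m_x$ and $f$ are bounded, and continuous in $x$. Finally, $c(t,x)\triangleq\bar c(t)-\int_0^xf(t,y)\,dy$ for some process $\bar c(\cdot)$.
\end{assumption}

Given $\mathcal{F}(T)$-measurable random fields $p$ and $q$, we consider the \emph{Burgers-type} BSPDE
\begin{equation}\label{eqn:BURGERS}
\begin{split}
dU=\Big[&-\frac12\sigma^2U_{xx}+\sigma^2UU_x+\sigma U\Psi^U+\sigma mU_x+\sigma m_xU\\
&-\sigma\Psi^U_x+m\Psi^U+f\Big]dt+\Psi^UdW(t),\qquad U(T,\cdot)=p,
\end{split}
\end{equation}
and the \emph{heat-type} BSPDE
\begin{equation}\label{eqn:HEAT}
\begin{split}
dV=\Big[&-\frac12\sigma^2V_{xx}+\sigma mV_x-\sigma\Psi^V_x+m\Psi^V+cV\Big]dt\\
&+\Psi^VdW(t),\qquad V(T,\cdot)=q.
\end{split}
\end{equation}
These are the equations of \cite[Theorem 5.6]{EFKY}, after inserting the relations $d=m$ and $e=\sigma m_x$ assumed there. The \emph{constraints} of that theorem are the BSPDE
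\begin{equation}\label{eqn:CONSTR}
\begin{split}
d\Psi^V=\bigg[&-\frac12\sigma^2\Psi^V_{xx}+(\sigma m+\Psi^\sigma)\Psi^V_x
+\bigg(\frac{A^\sigma-m\Psi^\sigma}{\sigma}+c-\frac{(\Psi^\sigma)^2}{\sigma^2}\bigg)\Psi^V\\
&-\sigma\Psi^{\Psi^V}_x+\bigg(\frac{\Psi^\sigma}{\sigma}+m\bigg)\Psi^{\Psi^V}\bigg]dt+\Psi^{\Psi^V}dW(t)
\end{split}
\end{equation}
and the terminal relation
\begin{equation}\label{eqn:TERM}
p(x)=-\frac{q_x(x)}{q(x)}-\frac{\Psi^V(T,x)}{\sigma(T)q(x)},\qquad x\in\R.
\end{equation}

\subsection{Functional setting and two preliminary rules}

Equalities between random fields are meant $dP\otimes dt$-a.e.\ for each $x$, and fields equal in this sense are called versions of one another. The condition $V>0$ means that a.s.\ $V(t,x)>0$ for all $(t,x)$. An It\^o field $F$ is \emph{regular} if $F$ and $\Psi^F$ have versions that are respectively $C^2$ and $C^1$ in $x$. A \emph{solution} of any of the above BSPDEs is a regular field with the stated drift and, where one is prescribed, the stated terminal value.

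Write $C^k$ for $C^k(\R)$ and $\|\cdot\|_{k,K}$ for the $C^k$-norm on a compact interval $K$. We denote by
\begin{itemize}
\item $\CF{k}$ the set of fields whose spatial derivatives of orders $0,\dots,k$ are a.s.\ continuous in $(t,x)$;
\item $\LF{j}{k}$, $j=1,2$, the set of $C^k$-valued processes $F$ such that $\int_0^T\|F(t)\|_{k,K}^j\,dt<\infty$ a.s.\ for every $K$.
\end{itemize}
For a regular field $F$ we define
\begin{equation}\label{def:DL}
\cD F\triangleq\sigma F_x+\Psi^F,\qquad
\cL F\triangleq A^F+\frac12\sigma^2F_{xx}+\sigma\Psi^F_x-m\,\cD F.
\end{equation}
Apart from their terminal conditions, (\ref{eqn:BURGERS}) and (\ref{eqn:HEAT}) then read
\begin{equation}\label{eqn:SHORT}
\cL U=\sigma U\,\cD U+\sigma m_xU+f\qquad\text{and}\qquad \cL V=cV.
\end{equation}

The first part of the next proposition is the product rule. The second is the usual differentiation under the integral sign (cf.\ \cite[Lemma 2.6]{BMZ}), whose proof we include for completeness.

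\begin{proposition}\label{prop:RULES}
(i) If $F$ and $G$ are regular, then so is $FG$, and so is $1/G$ when $G$ has no zero. Moreover,
\begin{equation}\label{eqn:PROD}
\cD(FG)=F\,\cD G+G\,\cD F,\qquad
\cL(FG)=F\,\cL G+G\,\cL F+\cD F\,\cD G.
\end{equation}

(ii) Let $F$ be an It\^o field such that $F(t,\cdot)\in C^1$ a.s.\ for each $t$, and $(A^F,\Psi^F)\in\LF{1}{1}\times\LF{2}{1}$. Then $F_x$ is an It\^o field, with $A^{F_x}=A^F_x$ and $\Psi^{F_x}=\Psi^F_x$.
\end{proposition}

\begin{proof}
(i) For fixed $x$, It\^o's formula gives $\Psi^{1/G}=-\Psi^G/G^2$ and
\[
\Psi^{FG}=F\Psi^G+G\Psi^F,\qquad A^{FG}=FA^G+GA^F+\Psi^F\Psi^G.
\]
This proves the regularity claims and the Leibniz rule for $\cD$. The first three terms of $\cL(FG)$ differ from their Leibniz expressions by $\Psi^F\Psi^G$, $\sigma^2F_xG_x$ and $\sigma(F_x\Psi^G+G_x\Psi^F)$, respectively, and these add up to $\cD F\,\cD G$.

(ii) Take difference quotients in $x$ in (\ref{eqn:ITO}), and let $K=[x-1,x+1]$. By the mean value theorem the quotients of $A^F$ and $\Psi^F$ are dominated by $\|A^F(s)\|_{1,K}$ and $\|\Psi^F(s)\|_{1,K}$. Thus they converge a.s.\ to $A^F_x$ in $L^1(0,T)$ and to $\Psi^F_x$ in $L^2(0,T)$. The latter implies convergence in probability of the stochastic integrals \cite[Proposition 3.2.26]{KS}, so we may pass to the limit.
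\end{proof}

\section{Verification of the Generalized Cole-Hopf Transformation}\label{sec:VER}

\subsection{Equivalence of the Burgers equation and the constraints}

\begin{theorem}\label{thm:CH}
Let Assumption \ref{as:COEF} hold. Let $V>0$ solve the heat-type BSPDE (\ref{eqn:HEAT}), with $(V,\Psi^V)\in\CF{3}\times\LF{2}{2}$ and $\Psi^V$ regular, and define $U$ by (\ref{eqn:CH}).

(i) The field $U$ is regular, and it solves the Burgers-type BSPDE (\ref{eqn:BURGERS}) if and only if the constraints (\ref{eqn:CONSTR}) and (\ref{eqn:TERM}) hold.

(ii) If in addition $V\in\CF{4}$, $\Psi^V\in\CF{3}$ and $\Psi^{\Psi^V}\in\LF{2}{2}$, then
\[
(U,\Psi^U)\in\CF{3}\times\LF{2}{2}.
\]
\end{theorem}

\begin{remark}\label{rem:COMPARE}
Theorem 5.6 of \cite{EFKY} is the ``if'' assertion of (i), under the smoothness hypotheses of (ii). It also assumes second moments for $V$ and $\Psi^V$, smooth bounded coefficients, and a semimartingale decomposition of $\Psi^\sigma$, none of which is needed beyond Assumption \ref{as:COEF}.

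In that statement $(U,\Psi^U)$ is written as an element of the space $\CFL{3}\times\LF{2}{2}$, a point which the proof in \cite{EFKY} does not address. Part (ii) supplies this membership except for the second moment of $U$. Example \ref{ex:MOMENT} shows that the second moment does not follow from the hypotheses of \cite{EFKY}. It must therefore be read as a further condition on $U$, and Theorem \ref{thm:CH} holds with or without it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:CH}]
(i) Equation (\ref{eqn:HEAT}) at $x=0$ shows that $\bar c$ is a.s.\ integrable, since $V(\cdot,0)$ is continuous and positive. The same equation then gives $A^V\in\LF{1}{1}$. By Proposition \ref{prop:RULES}, the fields $V_x$, $R\triangleq\Psi^V/\sigma$ and $U$ are regular, and (\ref{eqn:HEAT}) may be differentiated in $x$.

The definition (\ref{eqn:CH}) says that
\begin{equation}\label{eqn:CLEAR}
UV+V_x=-R,\qquad\text{or equivalently}\qquad \cD V=-\sigma UV.
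\end{equation}
Recall that $\cL V=cV$. Use this first in the product rule (\ref{eqn:PROD}), and then differentiate it in $x$, to obtain
\begin{alignat*}{2}
(\cL-c)(UV)&=V\cL U+\cD U\,\cD V&&=V\big(\cL U-\sigma U\,\cD U\big),\\
(\cL-c)V_x&=m_x\,\cD V+c_xV&&=-V\big(\sigma m_xU+f\big).
\end{alignat*}
The sum of these two lines is
\begin{equation}\label{eqn:KEY}
-(\cL-c)R=V\big(\cL U-\sigma U\,\cD U-\sigma m_xU-f\big).
\end{equation}
By (\ref{eqn:SHORT}), $U$ has the drift prescribed in (\ref{eqn:BURGERS}) if and only if $\cL R=cR$.

It remains to recognize this equation as (\ref{eqn:CONSTR}). Apply (\ref{eqn:PROD}) to $\Psi^V=\sigma R$, noting that $\cD\sigma=\Psi^\sigma$ and $\cL\sigma=A^\sigma-m\Psi^\sigma$. We get $\sigma\cD R=\cD\Psi^V-\Psi^\sigma R$, and hence
\begin{equation}\label{eqn:R}
\begin{split}
\sigma(\cL-c)R=(\cL-c)\Psi^V&-\frac{A^\sigma-m\Psi^\sigma}{\sigma}\,\Psi^V\\
&-\frac{\Psi^\sigma}{\sigma}\bigg(\sigma\Psi^V_x+\Psi^{\Psi^V}-\frac{\Psi^\sigma}{\sigma}\,\Psi^V\bigg).
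\end{split}
\end{equation}
By (\ref{def:DL}), the right-hand side is $A^{\Psi^V}$ minus the square bracket in (\ref{eqn:CONSTR}), as required. Finally, (\ref{eqn:TERM}) is just the condition $U(T,\cdot)=p$.

(ii) Almost surely, $V$ and $|\sigma|$ are continuous and positive, hence bounded away from zero on compact sets. Thus $1/V$, $R$ and $U=-(V_x+R)/V$ lie in $\CF{3}$. Taking martingale integrands in (\ref{eqn:CLEAR}) gives
\[
\Psi^U=-\frac1V\bigg(U\Psi^V+\Psi^V_x+\frac{\Psi^{\Psi^V}-\Psi^\sigma R}{\sigma}\bigg),
\]
and every term in the parentheses belongs to $\LF{2}{2}$.
\end{proof}

\begin{remark}
We have read the time continuity in the spaces of \cite{EFKY} as continuity of paths. Part (i) remains valid if $V\in\CFL{3}$ is only continuous in mean square. Indeed, path continuity in $C^3$ served only to show that $A^V\in\LF{1}{1}$. Let $\kappa(t)\triangleq\exp(-\int_0^t\bar c(s)\,ds)$. Since $\cL(\kappa F)=\kappa(\cL-\bar c)F$, replacing $(V,c,q)$ by $(\kappa V,c-\bar c,\kappa(T)q)$ preserves (\ref{eqn:HEAT})--(\ref{eqn:TERM}) and leaves $U$ unchanged. We may thus take $\bar c=0$, and then $V\in\LF{2}{3}$ suffices for that step.
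\end{remark}

\subsection{An example concerning square integrability}

The following example justifies the last claim of Remark \ref{rem:COMPARE}; it plays no part in the proof of the theorem.

\begin{example}\label{ex:MOMENT}
Let $\sigma=1$ and $m=f=c=0$. If $\phi(t,\xi,w)$ is smooth and $F(t,x)=\phi\big(t,x-W(t),W(t)\big)$, It\^o's formula gives
\[
\Psi^F=\phi_w-\phi_\xi,\qquad \cD F=\phi_w,\qquad \cL F=\phi_t+\frac12\phi_{ww}.
\]
Let $V>0$ be the field that corresponds to
\[
\phi(t,\xi,w)\triangleq\exp\Big\{-\xi^6-u(\xi)w-\frac12u^2(\xi)t\Big\},\qquad u(\xi)\triangleq\sin\big(e^{\xi^4}\big).
\]
The equation $\phi_t+\frac12\phi_{ww}=0$ holds for $\phi$, and therefore also for $\phi_w-\phi_\xi$. Hence $\cL V=\cL\Psi^V=0$, which are (\ref{eqn:HEAT}), with $q\triangleq V(T,\cdot)$, and (\ref{eqn:CONSTR}). The transformed field is
\[
U(t,x)=u\big(x-W(t)\big),
\]
and (\ref{eqn:TERM}) holds for the bounded field $p\triangleq U(T,\cdot)$.

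Each derivative of $u$ is bounded by $Ce^{C\xi^4}$ for some constant $C$. Owing to the factor $e^{-\xi^6}$, each partial derivative of $\phi$ is then bounded on $[0,T]\times\R^2$ by a constant multiple of $e^{2|w|}$. It follows that $V$, $\Psi^V$, $\Psi^{\Psi^V}$ and all their spatial derivatives are continuous in $t$, uniformly in $x\in\R$, and are bounded by multiples of $\exp(2\max_{t\le T}|W(t)|)$, which has moments of all orders. All hypotheses of \cite[Theorem 5.6]{EFKY} are thus met, even with supremum norms over the whole line.

Now fix $t>0$ and $x\in\R$, and let $\gamma$ be the Gaussian density of $x-W(t)$. The substitution $s=e^{\xi^4}$ yields
\[
E\,|U_x(t,x)|^2\ \ge\int_1^\infty u'(\xi)^2\gamma(\xi)\,d\xi
=\int_e^\infty 4\xi^3e^{\xi^4}\gamma(\xi)\Big|_{\xi=(\ln s)^{1/4}}\cos^2s\,ds=\infty,
\]
because the factor in front of $\cos^2s$ tends to infinity. So $U$ solves (\ref{eqn:BURGERS}), but $U(t,\cdot)\notin\mathbb{L}^2(\Omega;C^1(K))$ for any compact interval $K$.
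\end{example}

\end{document}
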